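\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\U{\mathbb{U}}
\def\W{\mathbb{W}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\Fs{\F_{\mathrm{s}}}
\def\Fw{\F_{\mathrm{w}}^2}
\def\vmax{v_{\mathrm{max}}}

\begin{document}

\title[A Short Proof of the Variational Formula]{A Short Proof of the
Variational Formula for the Lyapunov Exponent of Brownian Motion in
Stationary Ergodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
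We give a short proof of Rue\ss's variational formula for the exponential
decay rate of the Green function of Brownian motion in a stationary ergodic
potential, under the original hypotheses. The upper bound comes from
completing a square in the equation for the logarithm of the Green function
and averaging over space. No tilted diffusion and no environment process
enter. The upper and lower bounds are then matched by a supporting hyperplane
in finite dimensions and an orthogonal projection, without a minimax theorem.
\end{abstract}

\maketitle

\section{Introduction and Results}

The Lyapunov exponent measures how fast the Green function of Brownian motion
killed by a potential decays. Schroeder \cite{Sch88} expressed it, for
periodic potentials, as an infimum over probability densities and
divergence-free vector fields. Rue\ss{} \cite{Rue14} carried both the formula
and its proof over to stationary ergodic potentials. The purpose of this
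article is to prove Rue\ss's theorem by a shorter and more elementary
argument.

Let $(\Omega,\FF,\P)$ be a probability space with a jointly measurable,
measure preserving and ergodic action $(\tau_x)_{x\in\R^d}$ of $\R^d$,
$d\ge1$. A function $h$ on $\Omega$ has the realisations
$h_\omega(x):=h(\tau_x\omega)$. Its derivatives, classical or weak, are
defined by $(\partial_ih)_\omega=\partial_i(h_\omega)$. A \emph{potential} is
a nonnegative $V\in L^1$, where $L^p:=L^p(\P)$. We write $E^\lambda$ for the
expectation under which $Z$ is a Brownian motion started at $0$ with constant
drift $\lambda\in\R^d$. The Green function $g(0,\cdot,\omega)$ is the Lebesgue
density of the measure
\begin{equation}\label{eq:green}
A\mapsto\int_0^\infty
E^0\Big[e^{-\int_0^tV_\omega(Z_s)ds}\,1_A(Z_t)\Big]dt .
\end{equation}

\subsection*{The variational expression}
Let $\D$ consist of the measurable functions on $\Omega$ all of whose
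realisations are smooth, and which are bounded on $\Omega$ together with each
of their derivatives. Put
\begin{align*}
\D_+&:=\{f\in\D:\ \inf\nolimits_\Omega f>0\},
&\Fs&:=\{f\in\D_+:\ \E f=1\},\\
\Phi&:=\{\phi\in\D^d:\ \nabla\cdot\phi=0\},
&\Phi_y&:=\{\phi\in\Phi:\ \E\phi=y\}.
\end{align*}
The expression of Schroeder and Rue\ss{} is
\begin{equation}\label{eq:Gamma}
\Gamma_V(y):=2\inf_{f\in\Fs}\bigg(K(f)\inf_{\phi\in\Phi_y}
\E\bigg[\frac{|\phi|^2}{2f}\bigg]\bigg)^{1/2},
\qquad
K(f):=\E\bigg[\frac{|\nabla f|^2}{8f}+Vf\bigg].
\end{equation}

\subsection*{The quenched free energy}
Let $\W$ be the vector space of all $w\in L^\infty$ with weak derivatives
$\partial_iw\in L^\infty$ and $\partial_i^2w\in L^2$, $1\le i\le d$, such that
$\Delta w\in L^\infty$; it is called $\D^2_{\mathrm{w}}$ in \cite{Rue14}. By
the chain rule, $\U:=\{e^w:w\in\W\}$ is the set of elements of $\W$ with
positive essential infimum. Let $\Fw:=\{f\in\U:\E f=1\}$. The quenched free
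energy and its variational counterpart are
\begin{align}
\Lambda_\omega(\lambda)&:=\limsup_{t\to\infty}\frac1t
\ln E^\lambda\Big[e^{-\int_0^tV_\omega(Z_s)ds}\Big],\notag\\
\sigma(\lambda)&:=-\sup_{f\in\Fw}\inf_{v\in\U}
\E\bigg[\bigg(\frac{\frac12\Delta v+\lambda\cdot\nabla v}{v}-V\bigg)f\bigg].
\label{eq:sigma}
\end{align}
Both are linked to the Lyapunov exponent through the transform
\[
\RR(a)(y):=\sup\{\lambda\cdot y:\ \lambda\in\R^d,\
|\lambda|^2/2<a(\lambda)\},\qquad\sup\emptyset:=-\infty .
\]

\subsection*{Assumptions}
As in \cite{Rue14}, we call a potential \emph{regular} if it has the following
four properties.
\begin{itemize}
\item[(B)] $\vmax:=\sup_\Omega V$ is finite.
\item[(G)] For every $\omega$, the function $g=g(0,\cdot,\omega)$ is $C^2$ on
$\R^d\setminus\{0\}$ and solves $\frac12\Delta g=V_\omega g$ there.
\item[(E1)] If $|\lambda|^2/2<\sigma(\lambda)$, then
$\sigma(\lambda)\le-\Lambda_\omega(\lambda)$ for $\P$-a.e.\ $\omega$.
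\item[(E2)] $\sigma(0)>0$.
\end{itemize}

\section*{Results}

\subsection*{Variational formula}
We prove \cite[Theorem 1.2]{Rue14} in the following form, in which the
exceptional set does not depend on $y$.

\begin{theorem}\label{thm:main}
Let $V$ be a regular potential. For $\P$-a.e.\ $\omega$,
\[
\lim_{r\to\infty}-\frac1r\ln g(0,ry,\omega)=\Gamma_V(y)
\]
locally uniformly in $y\in\R^d\setminus\{0\}$, and
$\RR(-\Lambda_\omega)=\Gamma_V=\RR(\sigma)$ on all of $\R^d$.
\end{theorem}

The proof consists in showing that every subsequential limit $\bar u$ of the
functions $y\mapsto-r^{-1}\ln g(0,ry,\omega)$ satisfies
\begin{equation}\label{eq:cycle}
\bar u\le\Gamma_V\le\RR(\sigma)\le\RR(-\Lambda_\omega)\le\bar u .
\end{equation}
It uses textbook results only, and no result of \cite{Sch88} or \cite{Rue14}.

\subsection*{Comparison with earlier work}
The only previous proof of the theorem that we know of is the one in
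\cite{Rue14}. Its two main parts correspond to the first two inequalities in
\eqref{eq:cycle}, and we replace both.

For the first inequality, Rue\ss{} tilts Brownian motion by a random drift
built from $f$ and $\phi$. He applies an ergodic theorem for the environment
seen from the tilted process \cite{dT09}, estimates the stochastic integral in
the Girsanov density, and passes from integrals of $g$ to point values by a
martingale argument. We use instead the pointwise inequality \eqref{eq:key},
the ordinary ergodic theorem, and the classical fact that $\ln g$ is Lipschitz
away from its pole, of which we include a short proof.

For the second inequality, Rue\ss{} rewrites $\Gamma_V$ as an inf-sup and
$\RR(\sigma)$ as a sup-inf, and then verifies the hypotheses of a minimax
theorem of Sion \cite{Sio58}. We drop the normalisation $\E f=1$ instead. This
makes the convexity of $\Gamma_V$ evident, and a subgradient of $\Gamma_V$ is
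the optimal drift. In \cite{Rue16} the logic runs the other way: subadditivity
of $\Gamma_V$ is deduced from the minimax identity. The one denseness statement
we need is proved without Weyl's decomposition.

Several ideas are borrowed. The last two inequalities in \eqref{eq:cycle} are
obtained as in \cite{Rue14}, from an exponential moment and from (E1).
Lemma~\ref{lem:sigma} is a computation of Donsker and Varadhan
\cite[Lemma 3.3]{DV76}, see also \cite[Proposition 3.10]{Rue14}. The projection
following it is the usual duality between gradients and flows, as in
\cite{JKO94} and \cite[Lemma 3.14]{Rue14}, and the vector fields in
Appendix~\ref{app:dense} are special cases of those in
\cite[Lemma 4.7]{Rue14}. The function $-\ln g$ solves a viscous
Hamilton--Jacobi equation. Rescaling such solutions and combining weak limits
with convexity are familiar in homogenization \cite{LS10,AS12}, and so is
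integration of the equation against an invariant density \cite{Gom02,KRV06}.
Our passage to the limit is a simple instance of the div-curl argument of Murat
and Tartar \cite{Mur78}.

The existence of the Lyapunov exponent and the uniformity in the direction can
also be obtained from the subadditive ergodic theorem. This was done by
Sznitman \cite{Szn94} for Poissonian potentials, and by Armstrong and Tran
\cite{AT14} and Boivin and L\^e \cite{BL20} for wide classes of stationary
ones. These results do not identify the limit with $\Gamma_V$. For random
walks, a different variational formula, in terms of cocycles, is proved in
\cite{JNR20}.

\subsection*{Organisation of this article}
Section~\ref{sec:prelim} lists the tools and puts $\Gamma_V$ in convex form.
Section~\ref{sec:proof} establishes \eqref{eq:cycle}. The Appendix supplies the
proofs of two elementary lemmas.

\section{Notation and Preliminaries}\label{sec:prelim}

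We use three standard facts on stationary functions, for which see
\cite[Chapter 7]{JKO94}.

\emph{Integration by parts.} If $h,k,\partial_ih,\partial_ik\in L^2$, then
$\E[h\,\partial_ik]=-\E[k\,\partial_ih]$. In particular $\E[\partial_ih]=0$,
and
\begin{equation}\label{eq:orth}
\E[\phi\cdot\nabla w]=0\qquad\text{for }\phi\in\Phi,\ w\in\D .
\end{equation}

\emph{Convolution.} Fix an even probability density
$\kappa\in C_c^\infty(\R^d)$, let
$\kappa_\epsilon(x):=\epsilon^{-d}\kappa(x/\epsilon)$, and for $h\in L^2$ put
$h^\epsilon(\omega):=\int h_\omega\kappa_\epsilon\,dx$. Then $h^\epsilon$ has
derivatives of all orders in $L^2$, and $h^\epsilon\to h$ in $L^2$ as
$\epsilon\to0$. If $\partial_ih\in L^2$, then
$\partial_i(h^\epsilon)=(\partial_ih)^\epsilon$. If $h$ is bounded, then
$h^\epsilon\in\D$.

\emph{Ergodic theorem.} If $h$ is bounded and measurable, then for $\P$-a.e.\
$\omega$,
\begin{equation}\label{eq:ergodic}
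\lim_{r\to\infty}\int h_\omega(rx)\chi(x)\,dx=\E[h]\int\chi\,dx
\qquad\text{for all }\chi\in C_c(\R^d).
\end{equation}

The next two lemmas are proved in the Appendix. We write $\overline\Phi$ for
the closure of $\Phi$ in $(L^2)^d$. From now on $V$ is a regular potential.

\begin{lemma}\label{lem:lip}
There is $C=C(d,\vmax)$ such that for every $\omega$ the function
$g=g(0,\cdot,\omega)$ is positive on $\R^d\setminus\{0\}$ and satisfies
$|\nabla g(x)|\le Cg(x)$ for $|x|\ge1$.
\end{lemma}

\begin{lemma}\label{lem:dense}
If $\phi\in(L^2)^d$ and $\E[\phi\cdot\nabla w]=0$ for all $w\in\D$, then
$\phi\in\overline\Phi$.
\end{lemma}

We shall work with $\Gamma_V$ only through the functional
\[
J(f,\phi):=K(f)+\E\bigg[\frac{|\phi|^2}{2f}\bigg].
\]

\begin{proposition}\label{prop:convex}
For $y\in\R^d$,
\begin{equation}\label{eq:convex}
\Gamma_V(y)=\inf\{J(f,\phi):\ f\in\D_+,\ \phi\in\Phi_y\}.
\end{equation}
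The function $\Gamma_V$ is finite, subadditive and positively homogeneous,
hence continuous.
\end{proposition}

\begin{proof}
The elements of $\D_+$ are the functions $tf$ with $t>0$ and $f\in\Fs$. With
$b:=\E[|\phi|^2/(2f)]$ we have $J(tf,\phi)=tK(f)+b/t$, and the infimum of this
over $t$ is $2(K(f)b)^{1/2}$. This gives \eqref{eq:convex}. The map
$(s,p)\mapsto|p|^2/s$ is subadditive and positively homogeneous on
$(0,\infty)\times\R^d$. Hence so is $J$ on $\D_+\times\Phi$, and both
properties pass to the infimum. Finally,
$0\le\Gamma_V(y)\le(2\E V)^{1/2}|y|$ by taking $f=1$ and $\phi=y$ in
\eqref{eq:Gamma}.
\end{proof}

\section{Proof of the Variational Formula}\label{sec:proof}

Fix a smooth function $\zeta$ on $\R^d$ which vanishes near $0$ and equals $1$
for $|x|\ge1$. Given $\omega$, set
\[
u(x):=-\zeta(x)\ln g(0,x,\omega),\qquad u_r(x):=u(rx)/r .
\]
By (G) and Lemma~\ref{lem:lip}, $u\in C^2(\R^d)$ and $\nabla u$ is bounded. The
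functions $u_r$ thus vanish at $0$ and have a common Lipschitz constant. By the
Arzel\`a--Ascoli theorem, every sequence $r_n\to\infty$ has a subsequence along
which they converge locally uniformly. Let $\LL_\omega$ be the set of all
limits obtained in this way.

\subsection{Upper Bound}

\begin{proposition}\label{prop:upper}
For $\P$-a.e.\ $\omega$, every $\bar u\in\LL_\omega$ satisfies
$\bar u\le\Gamma_V$.
\end{proposition}

\begin{proof}
Fix $y\in\R^d$, $f\in\D_+$ and $\phi\in\Phi_y$, and consider the bounded
function
\[
\ell:=\frac{|\phi-\frac12\nabla f|^2}{2f}+Vf .
\]
Its cross term $-\frac12\phi\cdot\nabla\ln f$ has mean zero by
\eqref{eq:orth}, so $\E\ell=J(f,\phi)$. Let $\omega$ be such that
\eqref{eq:ergodic} holds for $\ell$ and for the components of $\phi$.

For $|x|>1$, condition (G) reads $\Delta u=|\nabla u|^2-2V_\omega$. Since
$\nabla\cdot\phi=0$, completing the square gives, in this region,
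\begin{equation}\label{eq:key}
\nabla\cdot\big(u\phi_\omega-\tfrac12f_\omega\nabla u\big)
=\big(\phi_\omega-\tfrac12\nabla f_\omega\big)\cdot\nabla u
-\tfrac12f_\omega|\nabla u|^2+V_\omega f_\omega\le\ell_\omega .
\end{equation}
Multiply by $r^{-d}\chi(x/r)$, where $0\le\chi\in C_c^\infty(\R^d)$, and
integrate by parts over $\R^d$. The unit ball, on which both ends of
\eqref{eq:key} are bounded, causes an error $O(r^{-d})$. The bounded field
$f_\omega\nabla u$ contributes $O(1/r)$. After the substitution $x\mapsto rx$
we are left with
\[
-\int u_r(x)\,\phi_\omega(rx)\cdot\nabla\chi(x)\,dx
\le\int\ell_\omega(rx)\chi(x)\,dx+O(1/r).
\]
Let $r\to\infty$ along a sequence for which $u_r\to\bar u$. As $\phi$ is
bounded, we may replace $u_r$ by $\bar u$ on the left. Then
\eqref{eq:ergodic}, with the test functions $\bar u\,\partial_i\chi$ and
$\chi$, yields
\[
-\int\bar u\;y\cdot\nabla\chi\,dx\le J(f,\phi)\int\chi\,dx .
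\]
Take $\chi(x):=\int_0^1\kappa_\epsilon(x-ty)\,dt$. Then $\int\chi\,dx=1$ and
$-y\cdot\nabla\chi(x)=\kappa_\epsilon(x-y)-\kappa_\epsilon(x)$. Letting
$\epsilon\to0$ and using $\bar u(0)=0$, we obtain $\bar u(y)\le J(f,\phi)$.

Apply this to each $y\in\Q^d$ and each member of a minimising sequence in
\eqref{eq:convex}. Outside a countable union of null sets, every
$\bar u\in\LL_\omega$ satisfies $\bar u\le\Gamma_V$ on $\Q^d$, and by
continuity on $\R^d$.
\end{proof}

\subsection{Lower Bound}

\begin{proposition}\label{prop:lower}
For $\P$-a.e.\ $\omega$, every $\bar u\in\LL_\omega$ satisfies
$\RR(\sigma)\le\RR(-\Lambda_\omega)\le\bar u$.
\end{proposition}

\begin{proof}
The first inequality follows by applying (E1) to each point of a countable
dense subset of $\{\lambda:|\lambda|^2/2<\sigma(\lambda)\}$. For the second,
let $|\lambda|^2/2<-\Lambda_\omega(\lambda)$. Up to time $t$, Brownian motion
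with drift $\lambda$ has density $e^{\lambda\cdot Z_t-t|\lambda|^2/2}$ with
respect to Wiener measure. Hence \eqref{eq:green} gives
\[
\int e^{\lambda\cdot x}g(0,x,\omega)\,dx
=\int_0^\infty e^{t|\lambda|^2/2}
E^\lambda\Big[e^{-\int_0^tV_\omega(Z_s)ds}\Big]dt<\infty .
\]
So $e^h$ is integrable for the Lipschitz function $h(x):=\lambda\cdot x-u(x)$.
Since $e^{h(x)}$ is at most a constant times the integral of $e^h$ over the
unit ball around $x$, the function $h$ is bounded above. Dividing $h(ry)$ by
$r$, we get $\lambda\cdot y\le\bar u(y)$ for all $y$.
\end{proof}

\subsection{Equality of the Upper and Lower Estimates}

The remaining inequality in \eqref{eq:cycle} does not involve the Green
function.

\begin{proposition}\label{prop:dual}
$\Gamma_V\le\RR(\sigma)$.
\end{proposition}

We first rewrite $\sigma$. For $f\in\Fw$ put
$H(\lambda,f):=\inf_{w\in\W}\E[f|\lambda+\nabla w|^2]$, and note that
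$H(\theta\lambda,f)=\theta^2H(\lambda,f)$ for $\theta\ge0$.

\begin{lemma}\label{lem:sigma}
For $\lambda\in\R^d$,
\[
\sigma(\lambda)-\tfrac12|\lambda|^2
=\inf_{f\in\Fw}\big\{K(f)-\tfrac12H(\lambda,f)\big\}.
\]
In particular, $\sigma(0)=\inf_{f\in\Fw}K(f)$.
\end{lemma}

\begin{proof}
With $v=e^w$ in \eqref{eq:sigma}, the left-hand side is the infimum over
$f\in\Fw$ of the supremum over $w\in\W$ of
\begin{align*}
\E\big[\big(V-\tfrac12\Delta w-\tfrac12|\lambda+\nabla w|^2\big)f\big]
&=\E\big[Vf+\tfrac12\nabla f\cdot(\lambda+\nabla w)
-\tfrac12f|\lambda+\nabla w|^2\big]\\
&=K(f)-\tfrac12\E\big[f\,|\lambda+\nabla(w-\tfrac12\ln f)|^2\big].
\end{align*}
Here we integrated by parts and used $\E[\nabla f]=0$. The map
$w\mapsto w-\frac12\ln f$ is a bijection of $\W$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Fix $y\in\R^d$. By Proposition~\ref{prop:convex}, $\Gamma_V$ has a supporting
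linear function at $y$: there is $\lambda\in\R^d$ with
$\lambda\cdot y=\Gamma_V(y)$ and $\lambda\cdot z\le\Gamma_V(z)$ for all $z$. By
\eqref{eq:convex},
\begin{equation}\label{eq:support}
\lambda\cdot\E\phi\le J(f,\phi)
\end{equation}
for $f\in\D_+$ and $\phi\in\Phi$. This extends to $f\in\Fw$ and
$\phi\in\overline\Phi$. Indeed, take a version of $f$ with $c\le f\le1/c$
everywhere, $c>0$. Then $f^\epsilon\in\D_+$ obeys the same bounds,
$\nabla f^\epsilon$ is bounded uniformly in $\epsilon$, and
$(f^\epsilon,\nabla f^\epsilon)\to(f,\nabla f)$ in probability. So
$J(f^\epsilon,\phi)\to J(f,\phi)$ for $\phi\in\Phi$ by bounded convergence.
Moreover, both sides of \eqref{eq:support} are continuous in $\phi\in(L^2)^d$.

Now fix $f\in\Fw$. Let $\GG$ be the closure of $\{\nabla w:w\in\W\}$ in
$(L^2)^d$, and let $p$ be the point of $\lambda+\GG$ closest to $0$ in the
equivalent Hilbert norm $\E[f|\cdot|^2]^{1/2}$. Then $\phi:=fp$ is orthogonal
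to $\GG$ in $(L^2)^d$. As $\D\subset\W$, Lemma~\ref{lem:dense} shows that
$\phi\in\overline\Phi$. Since $p-\lambda\in\GG$,
\[
\lambda\cdot\E\phi=\E[p\cdot\phi]=\E[|\phi|^2/f]=\E[f|p|^2]=H(\lambda,f).
\]
For this $\phi$, inequality \eqref{eq:support} therefore says that
$\frac12H(\lambda,f)\le K(f)$. This holds for every $f\in\Fw$, so
Lemma~\ref{lem:sigma} and (E2) give, for $0<\theta<1$,
\[
\sigma(\theta\lambda)-\tfrac12|\theta\lambda|^2
=\inf_{f\in\Fw}\big\{K(f)-\tfrac12\theta^2H(\lambda,f)\big\}
\ge(1-\theta^2)\,\sigma(0)>0 .
\]
Thus $\RR(\sigma)(y)\ge\theta\lambda\cdot y=\theta\,\Gamma_V(y)$. Let
$\theta\to1$.
\end{proof}

\subsection{Almost Sure Convergence in All Directions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:dual}, for
$\P$-a.e.\ $\omega$ the chain \eqref{eq:cycle} holds on $\R^d$ for every
$\bar u$ in the nonempty set $\LL_\omega$. Hence
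$\RR(-\Lambda_\omega)=\Gamma_V=\RR(\sigma)$ and $\LL_\omega=\{\Gamma_V\}$. By
compactness, $u_r\to\Gamma_V$ locally uniformly as $r\to\infty$. Finally,
$u_r(y)=-r^{-1}\ln g(0,ry,\omega)$ as soon as $r|y|\ge1$.
\end{proof}

\section{Appendix}

\subsection{Gradient Bound}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
By \eqref{eq:green}, (B) and the continuity of $g$, for $x\ne0$,
\[
g(x)\ge\int_1^2e^{-t\vmax}(2\pi t)^{-d/2}e^{-|x|^2/(2t)}\,dt>0 .
\]
Fix $\rho\in(0,1)$ with $\rho^2\vmax\le1/2$, and let $B$ be the ball of radius
$\rho$ around a point $x$ with $|x|\ge1$. Let $G_B$ be the Dirichlet Green
function of $-\frac12\Delta$ in $B$, and let $h$ be the harmonic function in
$B$ with boundary values $g$. By (G) and Green's representation formula
\cite[Sections 2.4 and 2.5]{GT83},
\[
h-g=\int_BG_B(\cdot,z)V_\omega(z)g(z)\,dz\qquad\text{in }B .
\]
In particular $g\le h$, so $0\le V_\omega g\le\vmax h$. Because $x$ is the
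centre of $B$, both $G_B(x,z)$ and $|\nabla_1G_B(x,z)|$ depend on $z$ only
through $|z-x|$; here $\nabla_1$ acts on the first variable. Their integrals
over $z\in B$ are $\rho^2/d$ and a finite constant $c(d,\rho)$, respectively.
The mean value property of $h$ now gives
\[
h(x)-g(x)\le\vmax\frac{\rho^2}{d}h(x)\le\frac{h(x)}2,
\qquad
|\nabla h(x)-\nabla g(x)|\le\vmax\,c(d,\rho)\,h(x).
\]
Also $|\nabla h(x)|\le(d/\rho)h(x)$, as $h$ is positive and harmonic in $B$.
Since $h(x)\le2g(x)$, the lemma holds with $C=2(d/\rho+\vmax\,c(d,\rho))$.
\end{proof}

\subsection{Denseness}\label{app:dense}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $\psi$ be the component of $\phi$ orthogonal to $\overline\Phi$. We show
that $\psi=0$. Constant fields lie in $\Phi$, so $\E\psi=0$. By the hypothesis
and \eqref{eq:orth}, $\psi$ is also orthogonal to $\nabla w$ for every
$w\in\D$. For $A\in\D^d$ write
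\[
\Delta A=\big(\Delta A-\nabla(\nabla\cdot A)\big)+\nabla(\nabla\cdot A).
\]
The first term lies in $\Phi$ and the second is such a gradient, so
$\E[\psi\cdot\Delta A]=0$. Take $A=a^\epsilon$, where $a$ is any bounded
measurable vector field. As $\P$ is invariant and $\Delta\kappa_\epsilon$ is
even,
\[
\E[a\cdot\Delta\psi^\epsilon]=\E[\psi\cdot\Delta a^\epsilon]=0 .
\]
Hence $\Delta\psi^\epsilon=0$, and integration by parts gives
$\E|\nabla\psi^\epsilon|^2=0$. So $\psi^\epsilon$ is shift invariant, and by
ergodicity $\psi^\epsilon=\E\psi^\epsilon=\E\psi=0$. Let $\epsilon\to0$.
\end{proof}

\end{document}
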